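# Genuine multipartite entanglement and quantum coherence of massive particles: All Lorentz invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inertial observers disagree on the entanglement and coherence of relativistic particles, and so far only particular combinations of these resources have been proposed as Lorentz invariants. Here we determine all invariant combinations, for pure or mixed states of any number of distinguishable massive particles with spin. A combination of entanglement measures and spin coherences is invariant if and only if it is unchanged by all one-particle unitaries. When momentum coherences are admitted, the condition becomes invariance under all momentum relabelings and momentum-controlled spin rotations. Both statements are proved for sharp momenta and, under a semicontinuity assumption, for wave packets. We also show that a pure state with finitely many momenta is genuinely entangled among all spins and four-momentum components either in almost every frame or in none, and we identify the states of the second kind. Finally, we show that an invariant proposed for an electron-positron pair fails for oblique boosts. We correct it and extend it to $N$ particles and arbitrary Lorentz transformations.

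## I. Introduction

A Lorentz boost rotates the spin of a particle by an angle that depends on its momentum. As a consequence, neither the entropy of one spin [1] nor the entanglement of two [2] is the same for all observers. Which informational properties of a state are then independent of the frame?

One partial answer is that entanglement between whole particles is preserved, because each particle transforms unitarily [3,4]. This is the only type of partition whose entanglement is preserved in general [4–6]. Suitably defined entanglement classes of the spins are also invariant [5], and special states retain their spin entanglement under restricted families of boosts [4,7,8]. Other work combines resources that are not separately invariant. Basso and Maziero [9] showed that the entanglement, coherence, and predictability of a subsystem have the same sum in all frames, although this sum does not depend on the state either. Related conservation laws hold for changes of quantum reference frame [10–12].

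The closest work is that of Petreca, Cardoso, Devecchi, and Angelo [13], who treated each component of the four-momentum as a subsystem. For a two-branch electron-positron state and boosts in one plane, they found that genuine 4-partite entanglement turns into genuine 8-partite entanglement and spin coherence, and they proposed an invariant combination of the three. They left open the determination of invariants from first principles, including those that involve mixed-state entanglement and other coherences.

Here we solve that problem. The principle we use is that a resource quantifier ignores the numerical values that label the momentum eigenstates. Alternating such relabelings with boosts generates a large group, which we compute exactly (Results 3 and 4). The strategy is akin to the proof that an entangling gate and local gates are universal [14]. Here, however, the boost acts on all particles at once, momenta must stay on shell, and no operation on the spins is assumed to be free. Before that, we extend the generation of multipartite entanglement found in Ref. [13] to all pure states with finitely many momenta (Result 1), and we correct and generalize its invariant (Result 2).

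## II. Preliminary concepts

### A. Wigner rotations

We set the speed of light to one and represent proper orthochronous Lorentz transformations by $\Lambda\in SL(2,\mathbb C)$. With $D$ the irreducible spin representation of the particle,

$$U(\Lambda)|p\rangle|\chi\rangle=|\Lambda p\rangle\,D\big(W(\Lambda,p)\big)|\chi\rangle,\qquad W(\Lambda,p)=L(\Lambda p)^{-1}\Lambda L(p).\tag{1}$$

One has $W(\Lambda'\Lambda,p)=W(\Lambda',\Lambda p)W(\Lambda,p)$, and $W(R,p)=R$ for a rotation $R$.

We describe the velocity by $\vec u=\vec p/(p_0+m)$. The standard boost is then $L(p)=(1+\vec u\cdot\vec\sigma)/\sqrt{1-u^2}$, and a general pure boost is $\Lambda_b=(1+\vec b\cdot\vec\sigma)/\sqrt{1-b^2}$ with $b=|\vec b|<1$. For $M=\Lambda_bL(p)=L(\Lambda_bp)W$, the matrix $M+(M^\dagger)^{-1}$ is a positive multiple of $W$. This gives the familiar formula

$$W(\Lambda_b,p)\propto 1+(\vec b\cdot\vec\sigma)(\vec u\cdot\vec\sigma)=(\vec b\cdot\vec\sigma)\big[(\vec c+\vec u)\cdot\vec\sigma\big],\qquad \vec c=\vec b/b^2,\tag{2}$$

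where the second form requires $\vec b\ne0$.

Our main tool is the relative Wigner rotation of two momenta $p\neq q$,

$$H(\Lambda;p,q)=W(\Lambda,q)^{-1}W(\Lambda,p).$$

Let their velocities be $\vec u$ and $\vec v$, and put $\vec d=\vec v-\vec u$ and $\vec r=\vec c+(\vec u+\vec v)/2$. Writing $\Lambda=R\Lambda_b$, we find that $R$ cancels and

$$H(\Lambda;p,q)=\frac{(\vec c+\vec v)\cdot\vec\sigma}{|\vec c+\vec v|}\;\frac{(\vec c+\vec u)\cdot\vec\sigma}{|\vec c+\vec u|}\;\propto\; r^2-\frac{d^2}{4}+i(\vec d\times\vec r)\cdot\vec\sigma .\tag{3}$$

Three properties follow.

**(W1)** *Exchanging the momenta conjugates $H$ by a half-turn about $\vec d$.* The rotation axis in Eq. (3) is orthogonal to $\vec d$, so $H^{-1}=(\hat d\cdot\vec\sigma)H(\hat d\cdot\vec\sigma)$.

**(W2)** *The function $\Lambda\mapsto\operatorname{Tr}H$ determines the unordered pair $\{\vec u,\vec v\}$.* Indeed,

$$\tfrac14(\operatorname{Tr}H)^2=\frac{[(\vec c+\vec u)\cdot(\vec c+\vec v)]^2}{|\vec c+\vec u|^2\,|\vec c+\vec v|^2}$$

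is a rational function of $\vec c$, so its values for $|\vec c|>1$ fix it on $\mathbb R^3$. The points at which it has no limit are exactly $-\vec u$ and $-\vec v$.

**(W3)** *As $\Lambda$ ranges over any nonempty open set, the matrices $H(\Lambda;p,q)$ generate $SU(2)$.* These matrices lie on the two-sphere of elements $(\hat n\cdot\vec\sigma)(\hat d\cdot\vec\sigma)$, with $\hat n$ a unit vector. The ratio of the vector part to the scalar part is a local coordinate on this sphere, and for $H$ it equals $\vec d\times\vec r/(r^2-d^2/4)$. Turning $\vec r$ about $\vec d$ changes the direction of this ratio, and moving $\vec r$ along $\vec d$ changes its length. The map therefore has rank two on a dense open set, so $\hat n$ covers an open cap.

The quotients $HH'^{-1}=(\hat n\cdot\vec\sigma)(\hat n'\cdot\vec\sigma)$ then include all sufficiently small rotations about any axis whose equator crosses the cap. We thus obtain all rotations about two nonparallel axes, and these generate $SU(2)$.

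### B. Multiparticle states

Consider $N$ distinguishable particles with masses $m_j>0$ and spins $s_j\geq\frac12$. Except in Sec. III D, momentum is a discrete label, as in Refs. [4,9,13], and particle $j$ occupies a finite set $X_j$ of on-shell momenta. A pure state reads

$$|\Psi\rangle=\sum_{\mathbf p}|\mathbf p\rangle\,|\psi(\mathbf p)\rangle,\qquad \mathbf p=(p_1,\dots,p_N),\tag{4}$$

with unnormalized $N$-spin vectors $|\psi(\mathbf p)\rangle$. We call $\mathbf p$ a *branch* if $\psi(\mathbf p)\ne0$. The system can be divided into $2N$ parts, the momenta $\mathcal P^j$ and the spins $\mathcal S^j$. It can also be divided into $5N$ parts, by splitting each $\mathcal P^j$ into $\mathcal P^j_0,\mathcal P^j_x,\mathcal P^j_y,\mathcal P^j_z$.

We say that a set of momenta is *resolved* if any two of its elements differ in all four components. For $p\neq q$, each component of $\Lambda(p-q)$ is a real-analytic function of $\Lambda$. It is not identically zero, since the Lorentz orbit of a nonzero vector spans $\mathbb R^4$. Its zero set is therefore closed and has Haar measure zero. Hence any finitely many finite sets are simultaneously resolved in an open set of frames of full measure.

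The electron-positron state of Ref. [13] is

$$|\Psi_{\rm pair}\rangle=\eta\,|p^+,0\rangle|p^-,0\rangle+\xi e^{i\theta}|p^-,1\rangle|p^+,1\rangle,\tag{5}$$

where $p^\pm=(\gamma_vm,0,0,\pm\mathfrak p)$, $\eta=\cos\phi$, $\xi=\sin\phi$, and $\phi\in[0,\pi/2]$.

### C. Genuine multipartite entanglement

We measure the genuine multipartite entanglement (GME) of an $n$-partite pure state by [15]

$$\mathbb E_n=\min_{A|B}\sqrt{2\,(1-\operatorname{Tr}\rho_A^2)},\tag{6}$$

where the minimum runs over all cuts of the $n$ parts into two nonempty groups.

Clearly $\mathbb E_{5N}\le\mathbb E_{2N}$. Suppose now that every $X_j$ is resolved, and take a cut that separates the components of $\mathcal P^j$. Name the sides so that $\mathcal S^j\in B$, and write $\rho_{A\cup\mathcal P^j}=\sum_{p,q}|p\rangle\langle q|\otimes\tau_{pq}$. The components on either side determine $p$, so

$$\operatorname{Tr}\rho_A^2=\sum_p\operatorname{Tr}\tau_{pp}^2\le\sum_{p,q}\operatorname{Tr}\tau_{pq}\tau_{pq}^\dagger=\operatorname{Tr}\rho^2_{A\cup\mathcal P^j}.$$

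Moving all of $\mathcal P^j$ to $A$ thus leaves a proper cut and does not increase its entanglement. Doing this for each $j$ gives

$$\mathbb E_{5N}=\mathbb E_{2N}\quad\text{whenever all }X_j\text{ are resolved.}\tag{7}$$

The same argument applies if sharp components are discarded and each remaining one distinguishes the momenta. This covers the quantities $\mathbb E_4$ (laboratory frame) and $\mathbb E_8'$ (boosted frame) of Ref. [13].

### D. Quantum coherence and resource quantifiers

In explicit formulas we use the coherence $\mathbb C(\rho)=\operatorname{Tr}(\rho-\rho_{\rm diag})^2$. For a qubit, it is half the squared length of the part of the Bloch vector orthogonal to the reference axis.

For the classification, no choice of measure is needed. Let $F$ be any real function on the states, defined either on the pure ones or on all density operators.

* $F$ is *label-blind* if it agrees on any two on-shell states related by a product of incoherent unitaries $|t\rangle\mapsto e^{i\vartheta(t)}|f(t)\rangle$ on the parts $\mathcal P^j_a$.
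* $F$ is *basis-blind* if the same holds for arbitrary unitaries on these parts.

Every entanglement measure, for any reduced state and any grouping of the parts, is basis-blind. So is every function of the reduced spin state, such as spin coherence in any basis. Coherence measures [16] in the momentum eigenbases are label-blind. Both properties are inherited by arbitrary functions of such quantities, so all combinations of these resources are covered. Kinematical quantities, such as the invariant mass of a pair, are not label-blind.

## III. GME and quantum coherence for arbitrary states

### A. GME in a generic frame

Call a cut of the $2N$ parts *permanent* if $U(\Lambda)|\Psi\rangle$ factorizes across it for every $\Lambda$. The purity associated with each cut is real-analytic in $\Lambda$, so a cut that is not permanent is entangled in almost every frame. By Eq. (7), $\mathbb E_{5N}>0$ in almost every frame unless some cut is permanent, in which case $\mathbb E_{5N}=0$ in all frames. It remains to find the permanent cuts.

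Let $\Psi$ factorize across $A|B$ in the laboratory, so that $\psi(\mathbf p)=\psi_A(\mathbf p_A)\otimes \psi_B(\mathbf p_B)$. Let $J_A$ be the set of particles with spin in $A$ and momentum in $B$, and define $J_B$ likewise. Up to unitaries that are local with respect to the cut, the transformed state has the components

$$D_A(\mathbf p_B)\,\psi_A(\mathbf p_A)\otimes D_B(\mathbf p_A)\,\psi_B(\mathbf p_B),\qquad D_A(\mathbf p_B)=\bigotimes_{j\in J_A}D\big(W(\Lambda,p_j)\big),\tag{8}$$

with $D_B$ defined in the same way. If this state factorizes, the ray of $D_A(\mathbf p_B)\psi_A(\mathbf p_A)$ is the same for all occupied $\mathbf p_B$, and similarly on the other side. So permanence implies the following, for any two branches $\mathbf p,\mathbf q$ and for $J=J_A,J_B$:

$$\psi(\mathbf p)\ \text{is an eigenvector of}\ \bigotimes_{j\in J}D\big(H(\Lambda;p_j,q_j)\big)\ \text{for all }\Lambda.\tag{9}$$

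Conversely, if condition (9) holds with all eigenvalues equal to one, then Eq. (8) factorizes for every $\Lambda$.

Fix $\mathbf p$, $\mathbf q$, and $J$. Particles with $p_j=q_j$ play no role in (9). Sort the other particles of $J$ into *classes* according to the unordered pair $\{\vec u,\vec v\}$ of their velocities in the two branches. Within a class, call a particle *direct* if it has velocity $\vec u$ in $\mathbf p$, and *exchanged* if it has velocity $\vec v$ there.

By (W1), the tuples $\big(H(\Lambda;p_j,q_j)\big)_j$ lie in a group $\Gamma_0$ that has one factor $SU(2)$ per class. This factor acts as $g$ on direct spins and as $(\hat d\cdot\vec\sigma)g(\hat d\cdot\vec\sigma)$ on exchanged ones. It is generated by the twisted total spin

$$\vec\Sigma=\sum_{j\ \rm direct}\vec S_j+\sum_{j\ \rm exchanged}\big[2\hat d\,(\hat d\cdot\vec S_j)-\vec S_j\big].\tag{10}$$

Let $\Gamma\subseteq\Gamma_0$ be the closed group generated by the tuples. A standard argument of Goursat type shows that $\Gamma=\Gamma_0$. The group $\Gamma$ is compact and connected, and by (W3) it projects onto every factor. The center of its Lie algebra projects to zero in every factor, so this algebra is a sum of simple ideals. Each projection is an isomorphism on one ideal and vanishes on the others.

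Suppose two classes used the same ideal. All automorphisms of $\mathfrak{su}(2)$ are inner, so their relative rotations would be conjugate for every $\Lambda$. This contradicts (W2). Each class therefore has its own ideal, and $\Gamma=\Gamma_0$.

A product of groups $SU(2)$ has no nontrivial characters. The eigenvalues in (9) are thus automatically one, and (9) says that every $\vec\Sigma$ annihilates $\psi(\mathbf p)$. We have proved the following.

**Result 1.** *A state (4) has $\mathbb E_{5N}>0$ either in almost every frame or in none. The second alternative occurs if and only if $\Psi$ factorizes across some cut $A|B$ of the $2N$ parts such that $\vec\Sigma\,\psi(\mathbf p)=0$ for all branches $\mathbf p,\mathbf q$ and all the associated classes in $J_A$ and $J_B$.*

A class with a single member can never meet this condition. Suppose, then, that no two particles have two velocities in common. In that case, almost all observers see genuine $5N$-partite entanglement exactly when no momentum is sharp and $\Psi$ is entangled across every cut between whole particles.

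For two spin-$\frac12$ particles, the complete list of exceptions is:

1. products of two one-particle states;
2. states in which one particle has sharp momentum;
3. the spin singlet times a momentum state in which the two velocities coincide in every branch;
4. a superposition of the two velocity assignments $(\vec u,\vec v)$ and $(\vec v,\vec u)$, times the spin triplet with zero projection along $\vec v-\vec u$.

Indeed, $J_A=J_B=\emptyset$ gives case 1, and a one-element $J_A$ or $J_B$ gives case 2. The only other cut separates the spins from the momenta. There, any two distinct branches must place both particles in one class. If both particles are direct, the kernel of $\vec\Sigma$ is the singlet. If one is exchanged, it is the stated triplet. These states are orthogonal, so all pairs of branches are of the same kind. In the exchanged case each branch determines the other, so there are only two.

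Cases 3 and 4 are related to the examples of Refs. [4,7,8]. Result 1 shows that no other exceptions survive the full Lorentz group.

### B. Two-branch states and the electron-positron pair

Consider $N$ spin-$\frac12$ particles in the state

$$\eta\bigotimes_j|p_j\rangle|\chi_j\rangle+\xi e^{i\theta}\bigotimes_j|q_j\rangle|\chi_j'\rangle,\qquad p_j\neq q_j,\tag{11}$$

with otherwise arbitrary momenta and normalized spinors. Lorentz transformations preserve this form and the angle $\phi$.

Put $o_j=|\langle\chi_j|\chi_j'\rangle|^2$. For a cut of the $2N$ parts, let $o_A$ and $o_B$ be the squared overlaps of the two branches on each side. Then

$$2(1-\operatorname{Tr}\rho_A^2)=\sin^2(2\phi)\,(1-o_A)(1-o_B).$$

The overlap vanishes on a side that contains a momentum, and is otherwise a product of factors $o_j$. Hence $\mathbb E_{2N}=\sin(2\phi)\sqrt{1-\max_jo_j}$.

Let $\vec a_j$ and $\vec a_j'$ be the Bloch vectors of $\chi_j$ and $\chi_j'$. The reduced state of spin $j$ has the Bloch vector

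$$\tfrac12(\vec a_j+\vec a_j')+\tfrac12\cos(2\phi)\,(\vec a_j-\vec a_j'),$$

whose two terms are orthogonal. Its coherence with respect to the axis $\vec a_j-\vec a_j'$, the one that best distinguishes the branches, is

$$\widetilde{\mathbb C}_j=\tfrac18|\vec a_j+\vec a_j'|^2=\tfrac12o_j .$$

If $\vec a_j=\vec a_j'$, we take any axis orthogonal to $\vec a_j$, and the formula persists. The link between overlap and coherence is the one familiar from wave-particle duality [17]. Here it yields the following.

**Result 2.** *For every state (11) and in every inertial frame,*

$$\mathbb E_{2N}=\sin(2\phi)\sqrt{1-2\max_j\widetilde{\mathbb C}_j}\,.\tag{12}$$

*The quotient of $\mathbb E_{2N}$ by the square root is therefore invariant wherever it is defined. In almost every frame, $\mathbb E_{2N}$ may be replaced by $\mathbb E_{5N}$.*

Let us compare this with Ref. [13]. Apply to the state (5) a boost in the $xz$ plane at an angle $\alpha\in(0,\pi/2)$ to the $z$ axis, and set $t=bu$. By Eq. (2), the spins at $p^\pm$ turn about the $y$ axis in opposite senses, through angles $\Omega_\pm$ with

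$$\tan\frac{\Omega_\pm}{2}=\frac{t\sin\alpha}{1\pm t\cos\alpha}.\tag{13}$$

These angles differ, because $p^-$ makes the angle $\pi-\alpha$ with the boost. Reference [13] uses $\Omega_+$ for both momenta.

With $\bar\Omega=(\Omega_++\Omega_-)/2$ and $\delta=(\Omega_+-\Omega_-)/2$, both overlaps equal $\sin^2\bar\Omega$. Thus

$$\mathbb E_8'=\sin(2\phi)\cos\bar\Omega,\qquad\tan\bar\Omega=\frac{2t\sin\alpha}{1-t^2}.\tag{14}$$

The $\sigma_z$ coherences of the electron and positron are

$$\mathbb C_\mp'=\tfrac12\big(\eta^2\sin\Omega_\pm+\xi^2\sin\Omega_\mp\big)^2 .$$

At $\phi=\pi/4$, the combination proposed in Ref. [13] equals one in the laboratory. In the boosted frame, where $\mathbb E_4'=0$, it becomes

$$\frac{\mathbb E_4'+\mathbb E_8'}{\sqrt{1-\mathbb C_+'-\mathbb C_-'}}=\frac1{\sqrt{1+\tan^2\bar\Omega\,\sin^2\delta}}<1.\tag{15}$$

It even tends to zero as $t\to1$. Equation (12) shows that invariance is restored by tilting the coherence axes away from $z$ through the angle $|\delta|$.

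The lower bound $\mathbb E_8'\ge\mathbb E_4\cos\alpha$ of Ref. [13] fails for the same reason. To replace it, note that Eq. (3) with $\vec v=-\vec u$ gives the overlap $\sin^2\bar\Omega$ for every Lorentz transformation, with $\alpha$ the angle between $\vec b$ and the $z$ axis. Since $\tan\bar\Omega<2u/(1-u^2)=\mathfrak p/m$, the pair satisfies

$$\frac{\sin2\phi}{\gamma_v}\le\mathbb E_{2N}\le\sin2\phi\qquad(N=2)\tag{16}$$

in all frames. The lower bound is sharp, as it is approached for $\alpha\to\pi/2$ and $b\to1$.

### C. Constructing all quantum invariants

We now ask for invariance on all states. Call *gauge map* a product of one-particle maps

$$|p\rangle|\chi\rangle\mapsto e^{i\vartheta(p)}\,|f(p)\rangle\,D\big(g(p)\big)|\chi\rangle,\tag{17}$$

where $f$ is an injection of $X_j$ into the mass shell and $g(p)\in SU(2)$. The functions $f$, $g$, and $\vartheta$ are chosen independently for each particle. Let $F$ be label-blind and Lorentz invariant. We show in three steps that all gauge maps preserve $F$.

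First, suppose that $g=1$ and that all $X_j$ and $f(X_j)$ are resolved. Each assignment $p_a\mapsto f(p)_a$ is then a bijection between finite sets of real numbers, and the phase can be attached to one component. The map is a product of incoherent unitaries, so it preserves $F$.

Second, keep all $X_j$ resolved and fix a particle $j$ and a momentum $p\in X_j$. Choose $q\notin X_j$ such that $X_j\cup\{q\}$ is resolved. Choose $\Lambda$ such that all these sets remain resolved. Then perform the loop

$$\text{apply }\Lambda,\qquad\text{relabel }\Lambda p\to\Lambda q,\qquad\text{apply }\Lambda^{-1},\qquad\text{relabel }q\to p,\tag{18}$$

where the relabelings affect only particle $j$. Each operation preserves $F$. Since $W(\Lambda^{-1},\Lambda k)=W(\Lambda,k)^{-1}$, the Wigner rotations cancel for all other momenta and all other particles.

The net effect of the loop is to rotate spin $j$ by $H(\Lambda;p,q)$ if its momentum is $p$, and to do nothing otherwise. The admissible $\Lambda$ form a nonempty open set. By (W3), compositions of loops produce any rotation controlled by $p$. So $F$ is preserved by every gauge map between resolved sets.

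Third, let $V$ be any gauge map. Choose $\Lambda$ that resolves both its initial and its final sets. Then $U(\Lambda)VU(\Lambda)^{-1}$ is a gauge map between resolved sets, so $V$ preserves $F$ as well.

Suppose now that $F$ is also basis-blind. Given $p,q\in X_j$, a gauge map sends them to $(\sqrt{m_j^2+k^2},0,0,\pm k)$, with $k>0$, and sends all other elements of $X_j$ to momenta with $p_z\ne\pm k$. A unitary on $\mathcal P^j_z$ that mixes only $|k\rangle$ and $|-k\rangle$ keeps the state on shell. After undoing the gauge map, we have applied an arbitrary two-level unitary to $|p\rangle$ and $|q\rangle$. Thus $F$ is preserved by all unitaries on $Y=\operatorname{span}\{|p\rangle:p\in X_j\}$. By enlarging $X_j$, we may assume $\dim Y\ge2$.

These unitaries and the controlled rotations generate a connected Lie group acting on $Y\otimes\mathbb C^{2s_j+1}$. Its Lie algebra contains $z|p\rangle\langle q|\otimes1-\text{H.c.}$ for all $z\in\mathbb C$ and $p\ne q$. Conjugation by a rotation controlled by $p$ gives

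$$z\,|p\rangle\langle q|\otimes D(g)-\text{H.c.}\tag{19}$$

Since $D$ is irreducible, the $D(g)$ span all matrices, by Burnside's theorem. The algebra therefore contains every anti-Hermitian matrix with vanishing diagonal blocks. These and their commutators span all traceless anti-Hermitian matrices, and the global phase is already present. The group is thus the full unitary group of $Y\otimes\mathbb C^{2s_j+1}$.

The converse statements are immediate, because $U(\Lambda)$ is itself a gauge map and a product of one-particle unitaries. We arrive at our main result, which needs no continuity assumption on $F$.

**Result 3.** *(a) A label-blind function is Lorentz invariant if and only if it is invariant under all gauge maps (17). (b) A basis-blind function is Lorentz invariant if and only if it agrees on any two states related by a product of one-particle unitaries.*

Gauge invariance implies label-blindness, and invariance under one-particle unitaries implies basis-blindness. The invariants of each type are therefore exactly the functions on the corresponding space of orbits.

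### D. Wave packets

The classification is not an artifact of sharp momenta. Let each particle now have the Hilbert space $L^2(\mathbb R)^{\otimes3}\otimes\mathbb C^{2s_j+1}$, in which energy is no longer a separate factor. For a diffeomorphism $f$ of $\mathbb R^3$, put

$$T_f\psi=|\det\partial f^{-1}|^{1/2}\,\psi\circ f^{-1}.$$

Then $U(\Lambda)=T_\Lambda M_\Lambda$, where $M_\Lambda$ multiplies by $D(W(\Lambda,p))$.

Label-blindness now means invariance under phases $e^{i\vartheta(p_a)}$ and under those $T_f$ that change one component by an increasing diffeomorphism. Basis-blindness means invariance under all unitaries on each $L^2(\mathbb R)$. We assume that $F$ is lower semicontinuous in trace norm, which allows for both the measure (6) and von Neumann entropies.

Let $F$ be label-blind and Lorentz invariant, and let $\mathcal K$ be the group of unitaries of one particle that preserve $F$. The one-particle $U(\Lambda)$ normalizes $\mathcal K$, since the factors on the other particles cancel under conjugation. Moreover, $\mathcal K$ is strongly closed in the unitary group. Indeed, if $V_n\in\mathcal K$ and $V_n\to V$, semicontinuity gives $F(V\rho V^\dagger)\le F(\rho)$, and $V_n^\dagger\to V^\dagger$ gives the reverse inequality.

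*Relabelings.* The flow of a complete smooth vector field $Z$ acts through $T_f$ with generator $-i(Z\cdot\nabla+\frac12\nabla\cdot Z)$. The space $C_c^\infty$ is invariant under the flow and hence is a core (Theorem VIII.11 of Ref. [18]). By Trotter's product formula (Theorem VIII.31 there), the bounded smooth fields whose flows lie in $\mathcal K$ form a vector space.

This space contains $h(p_x)\hat x$ for every bounded smooth $h$. It is stable under positive rescalings of the axes. It is also stable under rotations, because the constant spin rotation in $U(R)$ commutes with every $T_f$. By the singular value decomposition, it is stable under all linear maps of positive determinant. It thus contains $h(\vec k\cdot\vec p)\,\vec w$ whenever $\vec k\cdot\vec w=1$. For fixed $\vec k\neq0$ these $\vec w$ span $\mathbb R^3$, so it contains all trigonometric polynomial fields.

Such fields approximate any smooth field, together with its first derivatives, uniformly on compact sets. Convergence of the generators on a common core implies strong convergence of the unitary groups (Theorems VIII.25 and VIII.21 of Ref. [18]). Hence $T_f\in\mathcal K$ for every composition $f$ of complete smooth flows. In particular, $T_\Lambda\in\mathcal K$, so $M_\Lambda$ normalizes $\mathcal K$.

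*Controlled rotations.* For two such maps $f$ and $f'$, the group $\mathcal K$ contains

$$T_{f'}^{-1}\big(M_\Lambda^{-1}T_{f'}T_f^{-1}M_\Lambda\big)T_f=\text{multiplication by }D\big(H(\Lambda;f(p),f'(p))\big).\tag{20}$$

Take a bounded open box $Q$, two distinct points $\vec q,\vec q\,'\in Q$, and a smooth function $\zeta$ that is positive on $Q$ and zero elsewhere. Let $f$ and $f'$ be the flows of $\zeta(\vec p)(\vec q-\vec p)$ and $\zeta(\vec p)(\vec q\,'-\vec p)$. As the flow time tends to infinity, the multiplier (20) converges pointwise to $D(H(\Lambda;q,q'))$ on $Q$, and it equals one outside $Q$. By dominated convergence, the limit is strong.

By (W3), $\mathcal K$ contains every spin rotation controlled by $Q$. Products and almost-everywhere limits give multiplication by $D(g(p))$ for every measurable $g$. Likewise, $\mathcal K$ contains the rotated phases $e^{i\vartheta(\vec k\cdot\vec p)}$, hence the exponentials of $i$ times real trigonometric polynomials, and hence all measurable phases.

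*All unitaries.* We have shown that $\mathcal K$ contains $\exp(i\lambda\,\Pi_x\otimes\Pi_y\otimes\Pi_z\otimes S)$ for real $\lambda$. Here $\Pi_a$ projects onto an interval of $p_a$, and $S$ is the identity or a spin component. If $F$ is basis-blind, conjugation replaces each $\Pi_a$ by any projector of infinite rank and corank. Decreasing strong limits then give arbitrary rank-one projectors.

Products of rank-one projectors span the Hermitian operators $O$ on any finite-dimensional subspace $Y=Y_x\otimes Y_y\otimes Y_z$. By the product formula, $e^{iO\otimes S}\in\mathcal K$. These operators include the unitaries on $Y$ and the rotations controlled by a basis vector of $Y$. The argument around Eq. (19) now gives all unitaries of $Y\otimes\mathbb C^{2s_j+1}$, extended by the identity. These are strongly dense in the unitary group as $Y$ grows. The converses are again immediate, and we obtain the following.

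**Result 4.** *Result 3 holds for lower semicontinuous functions of wave-packet states. The gauge maps are now the products of $T_f$, with $f$ a composition of complete smooth flows, and measurable multipliers $e^{i\vartheta(p)}D(g(p))$.*

### E. Discussion

We return to discrete momenta and draw three consequences.

First, consider the extension suggested in Ref. [13], in which mixed-state entanglement of arbitrary subsets and spin coherences in arbitrary bases are included. All of these are basis-blind. By Result 3(b), *any combination of them that is invariant on all pure two-particle states is a function of the Schmidt coefficients between the particles.* References [4–6] singled out this partition among individual partitions. Result 3(b) also excludes all nonlinear compensations between different partitions and spin coherences.

Second, momentum coherence does provide further invariants. For a pure state, the entanglement entropy between momenta and spins plus the relative entropy of coherence of the momenta equals the Shannon entropy of the branch weights. This is an invariant of the kind found in Refs. [9,11], and Result 3(a) tells us what must be added to complete it. A pair of spin-$\frac12$ particles with sharp total four-momentum has the state

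$$\sum_k\sqrt{w_k}\,|p_k,q_k\rangle|\chi_k\rangle,\qquad w_k>0,$$

with distinct $p_k$ and distinct $q_k$. Gauge maps move these momenta freely and apply independent local unitaries to each $\chi_k$. A pure two-qubit state is fixed up to local unitaries by its concurrence $\kappa_k$. Hence *the unordered list of pairs $(w_k,\kappa_k)$ is a complete set of label-blind invariants for such states.* For the state (5), every such invariant is a function of $\sin2\phi$.

Third, *no nonconstant function of $\mathbb E_{5N}$, of the coherences of the individual momentum components, and of the whole reduced spin state is invariant on all pure states.* To see this, note that such a function is label-blind, so by Result 3(a) we may move all momenta onto the positive $z$ axis. This leaves the spin state unchanged. The GME now vanishes because $p_x$ is sharp. The component coherences vanish because $p_x$ and $p_y$ are sharp, while $p_0$ and $p_z$ determine each other. The function thus depends only on the spin state $\tau=\sum_k\lambda_k|\chi_k\rangle\langle\chi_k|$.

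By Schur's lemma and Carathéodory's theorem, there are finitely many products $G_l$ of spin rotations, with weights $\mu_l$, such that $\sum_l\mu_lG_l\tau G_l^\dagger$ is maximally mixed. Give each particle a different momentum for every pair $(k,l)$. The state $\sum_{k,l}\sqrt{\lambda_k\mu_l}\,|\mathbf p_{kl}\rangle|\chi_k\rangle$ has spin state $\tau$, and a gauge map turns it into one whose spin state is maximally mixed. The function is therefore constant.

The same proof allows the quantities $\mathbb E_8$ and $\mathbb E_4$ of Ref. [13], extended by convex roofs, as further arguments. With momenta on the positive $z$ axis, the former vanishes because $\mathcal P_x$ factorizes. The latter vanishes because tracing out the energy dephases $\mathcal P_z$. Thus no nonconstant formula in the variables of Ref. [13] is invariant on all states.

## IV. Summary

We have classified the Lorentz invariants that can be built from entanglement and coherence of distinguishable massive particles. Without momentum coherence, they are the local-unitary invariants of the partition into particles. With it, they are invariants of the gauge maps (17), which for a pure spin-$\frac12$ pair of sharp total momentum reduce to the branch weights and branch concurrences. We also identified exactly which pure states with finitely many momenta acquire genuine $5N$-partite entanglement under boosts. For two-branch states we obtained the exact law (12), which corrects and extends the invariant of Ref. [13], together with the sharp bound (16).

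Our proofs rely on the little group $SU(2)$ and on a tensor factor for each particle. Massless and identical particles are therefore not covered.
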